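\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\seq}[1]{\{{#1}\}}

\begin{document}

\title{Quantitative martingale convergence without crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the quantitative convergence theorem of Neri and Powell for $L_1$-bounded sub- and supermartingales. It uses only the definition of a submartingale, Markov's inequality and an estimate for the Riemann sums of a ramp function. No upcrossing inequality, maximal inequality or decomposition theorem is needed. The proof gives the optimal learnable rate $c(K/\lambda\varepsilon)^2$, with $c=1156$ in place of roughly $4\cdot 10^6$. Small changes to it cover almost-supermartingales and give rates of optimal order for $L_p$-bounded martingales, $1\leq p\leq 2$.
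\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One aim of proof mining \cite{kohlenbach} is to attach explicit, uniform bounds to convergence theorems. Neri and Powell \cite{NP} did this for Doob's martingale convergence theorem, and their result has since served as a basis for quantitative work on stochastic algorithms \cite{NPP,NP-RS}. The purpose of this paper is to show that it has a direct proof of less than a page.

\subsection{Background: Metastability and martingales}
\label{sec:intro:background}

A bound on $\sup_n\EE|X_n|$ says nothing about how quickly a martingale converges, since the process may stay constant for as long as it likes before moving. It does limit the number of successive time intervals in which the process has a substantial chance of moving. This leads to a rate of \emph{metastability} \cite{AGT,tao}: a bound on the first $n$ for which the process is likely to be almost constant between the times $n$ and $n+g(n)$, where $g:\NN\to\NN$ is arbitrary. We write $[a;b]:=\{a,a+1,\ldots,b\}$ and $\tilde g(n):=n+g(n)$, and $\tilde g^{(k)}$ for the $k$-fold iterate of $\tilde g$.

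\subsection{Main contributions}
\label{sec:intro:contributions}

Our main contribution is a new proof of the following theorem. Parts (a) and (b) are Theorems 7.4 and 1.2 of \cite{NP}, with a smaller constant and with no restriction on the size of the parameters.

\begin{theorem}[Finitary martingale convergence, cf. \cite{NP}]
\label{res:main}
Let $\varepsilon,\lambda,K>0$, let $\seq{X_n}$ be a sub- or supermartingale with $\sup_{n\in\NN}\EE|X_n|<K$, and put
\[
\phi:=1156\left(\frac{K}{\lambda\varepsilon}\right)^2.
\]
\begin{enumerate}[(a)]
\item For any natural numbers $a_0<b_0\leq a_1<b_1\leq\ldots$ there is some $n\leq\phi$ with
\[
\PP\left(\exists i,j\in[a_n;b_n]\,(|X_i-X_j|\geq\varepsilon)\right)<\lambda.
\]
\item For any $g:\NN\to\NN$ there is some $n\leq\tilde g^{(\lceil\phi\rceil)}(0)$ with
\[
\PP\left(\forall i,j\in[n;n+g(n)]\,(|X_i-X_j|<\varepsilon)\right)>1-\lambda.
\]
\end{enumerate}
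\end{theorem}

The proof in \cite{NP} has several stages. An abstract theorem first converts crossing bounds into rates by partitioning the range of the process. It is applied to monotone processes and, through Doob's upcrossing inequality, to nonnegative submartingales. A general submartingale is then split into three such processes, using the Doob decomposition and positive and negative parts, and a lemma on sums recombines the three rates. The resulting bound on the constant is $2^{11}\cdot3^2\cdot220$.

We replace all of these stages with one observation. A left Riemann sum of a nondecreasing function $h$ never exceeds the corresponding integral, even when the sample points move back and forth. Moreover, each long step from a point around which $h$ has slope one loses a fixed amount of area. If $h$ is bounded and nonnegative and the sample points are successive values of a submartingale, then the Riemann sum has nonnegative mean, while the mean of the integral is controlled by $K$. Hence there cannot be many long steps.

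The abstract theorem on crossings \cite[Theorem 6.3]{NP} plays no part in this argument. As it is the other main result of \cite{NP}, and applies to processes that are not martingales, we also give a short proof of it. There we keep the original partition idea and only shorten the counting.

\subsection{Related work}
\label{sec:intro:related}

The other proofs of the rate $c(K/\lambda\varepsilon)^2$ that we know of all pass through crossing inequalities, following the treatment of ergodic averages by Avigad, Gerhardy and Towsner \cite{AGT}. This includes the later versions for nonnegative supermartingales \cite{NP-RS} and for finitary supermartingales \cite{NPP}. Closely related bounds on the number of fluctuations of a martingale, together with their optimality, are due to Chashka (see \cite{kachurovskii} and \cite[Remark 7.7]{NP}). Qualitative proofs of Doob's theorem that avoid upcrossings have long been known, for example \cite{isaac}.

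Closest to our method is the constructive martingale theory of Bishop \cite[Chapter 8]{bishop}, extended to submartingales by Chan \cite[Section 8.4]{chan}. The idea of controlling the oscillation of $\seq{X_n}$ by the increments of $\EE f(X_n)$, for a convex function $f$ of linear growth, belongs to them. In the form recorded in \cite[Theorem 38]{chan-brownian}, Bishop's inequality uses $f(x)=e^{-|x|}-1+|x|$ and requires an increment below $\frac16\varepsilon^3e^{-3K/\varepsilon}$, so the rate it yields is exponential in $K/\varepsilon$. What we add is a piecewise quadratic $f$, tuned to the number of time intervals. This reduces the convexity estimate to the area of a triangle and gives the optimal rate.

Up to a linear term, our $f$ is Huber's loss function \cite{huber}. Truncated quadratic estimates are familiar from weak-type bounds for the square function \cite{burkholder}, and the first exit time we use is the one from Kolmogorov's maximal inequality. Deriving martingale inequalities from pathwise inequalities involving a gambling strategy is also an established technique \cite{ABPST}. No result from any of these works is assumed below.

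\subsection{Organisation}
\label{sec:intro:organisation}

Section \ref{sec:rates} fixes notation, and Section \ref{sec:proof} contains the whole proof of Theorem \ref{res:main}. The remaining sections are not needed for that proof: Section \ref{sec:crossings} treats the abstract theorem, and Section \ref{sec:applications} gives two extensions and discusses optimality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fluctuations and learnable rates}
\label{sec:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All processes are real valued and defined on a probability space $(\Omega,\mathcal F,\PP)$, and $I_A$ denotes the indicator of $A$. A \emph{submartingale} is an integrable process, adapted to a filtration $\seq{\mathcal F_n}$, with $\EE[X_{n+1}\mid\mathcal F_n]\geq X_n$ almost surely. A \emph{supermartingale} is the negative of a submartingale. For $a\leq b$, the event that $\seq{X_n}$ has an $\varepsilon$-fluctuation in $[a;b]$ is
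\[
B_\varepsilon(a,b):=\{\exists i,j\in[a;b]\,(|X_i-X_j|\geq\varepsilon)\}.
\]

\begin{definition}[\cite{NP}]
A function $\phi:(0,1)^2\to\RR$ is a \emph{learnable rate of uniform convergence} for $\seq{X_n}$ if, for all $\lambda,\varepsilon\in(0,1)$ and all $a_0<b_0\leq a_1<b_1\leq\ldots$, we have $\PP(B_\varepsilon(a_n,b_n))<\lambda$ for some $n\leq\phi(\lambda,\varepsilon)$.
\end{definition}

\begin{remark}
\label{rem:as}
A process with such a rate converges almost surely. Otherwise there would be $\lambda,\varepsilon\in(0,1)$ with $\PP(\bigcap_a\bigcup_{b>a}B_\varepsilon(a,b))>\lambda$. As $B_\varepsilon(a,b)$ increases with $b$, every $a$ would then have some $b>a$ with $\PP(B_\varepsilon(a,b))\geq\lambda$. Iterating this choice contradicts the definition.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Riemann sums to uniform convergence}
\label{sec:proof}
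%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the estimate for a single step of a Riemann sum. Given $R>0$, put $M:=R+1$ and define a ramp function and its integral by
\[
h(t):=\min\{\max\{t+M,0\},2M\}\ \ \ \mbox{and}\ \ \ f(x):=\int_0^xh(t)\,dt.
\]
Since $0\leq h\leq 2M$, we have $|f(x)|\leq 2M|x|$.

\begin{lemma}
\label{res:ramp}
For all $x,y\in\RR$,
\[
f(y)-f(x)\geq h(x)(y-x)+\tfrac12 I_{\{|x|\leq R,\ |y-x|\geq1\}}.
\]
\end{lemma}

\begin{proof}
As $h$ is nondecreasing, $f(y)-f(x)-h(x)(y-x)$ is the integral of $|h(t)-h(x)|$ over the segment joining $x$ and $y$, and so is nonnegative. If $|x|\leq R$ and $|y-x|\geq1$, the first unit of this segment, starting from $x$, lies in $[-M,M]$. There the integrand is $|t-x|$, which contributes $1/2$.
\end{proof}

We now bound the expected number of time intervals that contain a fluctuation.

\begin{theorem}
\label{res:sum}
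Let $\seq{X_n}$ be a sub- or supermartingale with $\sup_{n\in\NN}\EE|X_n|<K$. For all $\varepsilon>0$, $N\geq1$ and natural numbers $t_0\leq t_1\leq\ldots\leq t_N$,
\[
\sum_{n<N}\PP(B_\varepsilon(t_n,t_{n+1}))<\frac{34K\sqrt N}{\varepsilon}.
\]
\end{theorem}

\begin{proof}
Replacing $X_n$ by $\pm2X_n/\varepsilon$ and $K$ by $2K/\varepsilon$, we may assume that $\seq{X_n}$ is a submartingale and $\varepsilon=2$. Define $M$, $h$ and $f$ as above for $R:=\sqrt N$.

Fix $a\leq b$. Let $\tau$ be the least $k\in[a;b]$ with $|X_k-X_a|\geq1$, or $b$ if there is none. By the triangle inequality, $|X_\tau-X_a|\geq1$ on $B_2(a,b)$. Applying Lemma \ref{res:ramp} to the pairs $(X_a,X_\tau)$ and $(X_\tau,X_b)$ and adding the results gives
\begin{equation}
\label{eqn:path}
f(X_b)-f(X_a)\geq\sum_{k=a}^{b-1}H_k(X_{k+1}-X_k)+\tfrac12I_{B_2(a,b)\cap\{|X_a|\leq R\}},
\end{equation}
where $H_k:=h(X_a)$ if $k<\tau$ and $H_k:=h(X_\tau)$ if $k\geq\tau$. Each $H_k$ is bounded, nonnegative and determined by $X_a,\ldots,X_k$, so
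\[
\EE[H_k(X_{k+1}-X_k)]=\EE\big[H_k(\EE[X_{k+1}\mid\mathcal F_k]-X_k)\big]\geq0.
\]
Taking expectations in (\ref{eqn:path}) therefore yields
\[
\PP(B_2(a,b))\leq\PP(|X_a|>R)+2\,\EE[f(X_b)-f(X_a)].
\]
When we sum this over the intervals $[t_n;t_{n+1}]$, the last term telescopes:
\begin{equation}
\label{eqn:telescope}
\sum_{n<N}\PP(B_2(t_n,t_{n+1}))\leq\sum_{n<N}\PP(|X_{t_n}|>R)+2\,\EE[f(X_{t_N})-f(X_{t_0})].
\end{equation}
By Markov's inequality and $|f(x)|\leq2M|x|$, the right hand side is less than
\[
\frac{NK}{R}+8MK=K\sqrt N+8K(\sqrt N+1)\leq17K\sqrt N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:main}]
For $N:=\lceil\phi\rceil$ we have $34K\sqrt N/\varepsilon\leq\lambda N$. So for any $t_0\leq\ldots\leq t_N$, Theorem \ref{res:sum} gives some $n\leq N-1<\phi$ with $\PP(B_\varepsilon(t_n,t_{n+1}))<\lambda$. For (a), take $t_n:=a_n$ and note that $[a_n;b_n]\subseteq[t_n;t_{n+1}]$. For (b), take $t_n:=\tilde g^{(n)}(0)$ and note that $t_{n+1}=t_n+g(t_n)$ and $t_n\leq t_N$.
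\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The abstract theorem on crossings}
\label{sec:crossings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The abstract theorem of \cite{NP} also follows from a single pathwise inequality. Let $\seq{X_n}$ now be an arbitrary process. For $\alpha<\beta$, its number of \emph{crossings} $C_{[\alpha,\beta]}$ is the supremum of those $k$ for which there are times $i_1<j_1\leq\ldots\leq i_k<j_k$ such that, for each $l$, one of $X_{i_l},X_{j_l}$ is at most $\alpha$ and the other is at least $\beta$. Let $\mathcal P(M,l)$ be the partition of $[-M,M]$ into $l$ closed intervals of equal length, which we call cells.

\begin{theorem}[cf. {\cite[Theorem 6.3]{NP}}]
\label{res:crossings}
Suppose that $\psi$ and $\mu$ satisfy
\[
\EE[C_{[\alpha,\beta]}]\leq\psi(M,l)\ \ \ \mbox{and}\ \ \ \PP(|X_n|\geq\mu(\lambda))<\lambda
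\]
for all $M>0$, $l\geq1$, $[\alpha,\beta]\in\mathcal P(M,l)$, $n\in\NN$ and $\lambda\in(0,1)$. Then $\seq{X_n}$ converges almost surely, and has the learnable rate of uniform convergence
\[
\phi(\lambda,\varepsilon):=\frac{2(q+2)}{\lambda}\cdot\psi\left(M\left(1+\frac2q\right),q+2\right),
\]
where $M:=\mu(\lambda/2)$ and $q$ is any integer with $q\geq4M/\varepsilon$.
\end{theorem}

The statement in \cite{NP} is the case $q=\lceil8M/\varepsilon\rceil$.

\begin{proof}
The cells of $\mathcal P:=\mathcal P(M(1+2/q),q+2)$ have length $w:=2M/q\leq\varepsilon/2$ and cover $[-M-w,M+w]$. Any closed interval of length at least $\varepsilon$ that meets $[-M,M]$ contains a cell: either it lies in $[-M-w,M+w]$ and has length at least $2w$, or it contains one of the two outermost cells. Apply this to the interval between the least and greatest values of the process on $[a_n;b_n]$. We see that on $B_\varepsilon(a_n,b_n)\cap\{|X_{a_n}|\leq M\}$ some cell is crossed during $[a_n;b_n]$, and hence
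\[
\sum_{n<N}I_{B_\varepsilon(a_n,b_n)}\leq\sum_{n<N}I_{\{|X_{a_n}|>M\}}+\sum_{[\alpha,\beta]\in\mathcal P}C_{[\alpha,\beta]}.
\]
For $N:=\lfloor\phi(\lambda,\varepsilon)\rfloor+1$, the right hand side has mean at most $\lambda N/2+\lambda\phi(\lambda,\varepsilon)/2<\lambda N$. So $\PP(B_\varepsilon(a_n,b_n))<\lambda$ for some $n<N$. Convergence follows by Remark \ref{rem:as}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The submartingale property entered Section \ref{sec:proof} only through the mean of the sum in (\ref{eqn:path}). This makes the argument easy to adapt.

\subsection{Higher moments}
\label{sec:applications:moments}

For nonnegative submartingales bounded in $L_p$, the rate in \cite[Theorem 7.2]{NP} has order $K^2\varepsilon^{-2}\lambda^{-1-1/p}$. Centring the ramp improves the power of $\lambda$ for every finite $p>1$ (for $p>2$, use the case $p=2$ below). For $L_2$-martingales the resulting order is already obtained in \cite[Remark 7.6]{NP}.

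\begin{theorem}
\label{res:Lp}
Let $p\in[1,2]$, and let $\seq{X_n}$ be a martingale or a nonnegative submartingale with $\sup_{n\in\NN}\norm{X_n}_p<K$. Then $\seq{X_n}$ has the learnable rate of uniform convergence
\[
\phi_p(\lambda,\varepsilon):=\left(\frac{12}{\lambda}\right)^{2/p}\frac{K^2}{\varepsilon^2}.
\]
\end{theorem}

\begin{proof}
Rescale by $2/\varepsilon$ and repeat the proof of Theorem \ref{res:sum} with $h-M$ in place of $h$. Lemma \ref{res:ramp} is unaffected by this shift. The sum in (\ref{eqn:path}) still has nonnegative mean, since either $\seq{X_n}$ is a martingale or all $H_k$ are nonnegative. Thus (\ref{eqn:telescope}) holds, and now
\[
0\leq f(x)\leq|x|\min\{|x|,M\}\leq M^{2-p}|x|^p.
\]
As $M\leq2\sqrt N$, the right hand side of (\ref{eqn:telescope}) is less than
\[
NK^pR^{-p}+2M^{2-p}K^p\leq(1+2^{3-p})K^pN^{1-p/2}.
\]
Undoing the scaling gives the bound $(2^p+8)(K/\varepsilon)^pN^{1-p/2}$, which is at most $\lambda N$ for $N:=\lceil\phi_p(\lambda,\varepsilon)\rceil$. We conclude as in the proof of Theorem \ref{res:main}.
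\end{proof}

\subsection{Supermartingales with errors}
\label{sec:applications:errors}

Error terms can be absorbed directly, provided that they are summable in mean.

\begin{theorem}
\label{res:errors}
Let $\seq{X_n}$ be adapted, with $\sup_{n\in\NN}\EE|X_n|<K$ and
\[
\EE[X_{n+1}\mid\mathcal F_n]\leq X_n+E_n,
\]
where $E_n\geq0$ and $\sum_{n}\EE[E_n]\leq D<\infty$. Then the conclusions of Theorems \ref{res:sum} and \ref{res:main} hold with $K+D$ in place of $K$.
\end{theorem}

\begin{proof}
Multiply $X_n$ by $-2/\varepsilon$, and $E_n$, $K$ and $D$ by $2/\varepsilon$. The $k$th term of the sum in (\ref{eqn:path}) then has mean at least $-2M\,\EE[E_k]$. This adds at most $4MD\leq8D\sqrt N$ to the right hand side of (\ref{eqn:telescope}), which therefore stays below $17(K+D)\sqrt N$.
\end{proof}

In particular, if $X_n\geq0$ and $\EE[X_0]<K_0$, we may take $K:=K_0+D$. This recovers \cite[Theorem 7.10]{NP}.

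\subsection{Optimality}
\label{sec:applications:optimality}

That the order of the rate in Theorem \ref{res:main} cannot be improved is shown in \cite[Remark 7.7]{NP}, using a construction of Chashka. An example of the same kind also covers Theorem \ref{res:Lp}.

\begin{example}
Let $\seq{S_n}$ be a simple symmetric random walk from $0$, and let $A$ be an independent event of probability $\lambda$. The martingale $X_n:=\varepsilon I_AS_{\min\{n,N\}}$ satisfies $\norm{X_n}_p\leq\varepsilon\lambda^{1/p}\sqrt N$ for $p\in[1,2]$, and $\PP(B_\varepsilon(n,n+1))=\lambda$ for every $n<N$. So a learnable rate valid for all martingales with $\sup_n\norm{X_n}_p<K$ must be at least $N$ for every integer $N<K^2\varepsilon^{-2}\lambda^{-2/p}$.
\end{example}

The best constant in Theorem \ref{res:main}(a) thus lies between $1$ and $1156$. We have not tried to determine it.

\end{document}
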